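\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{obs}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{examples}[equation]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{history}[equation]{Historical remark}
\newtheorem{idea}[equation]{Idea of proof}
\newtheorem*{note}{Note to the reader}
\newtheorem*{credits}{Credits}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
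\newcommand{\AC}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\UC}{\mathcal U}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\why}[1]{\big[\text{#1}\big]\quad}

\title[Naive corners in Chevalley groups]{A sharp threshold for mixing of naive corners in Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{naive corner} in $G^k$ consists of a point $x$ and the $k$ points obtained by multiplying one coordinate of $x$ on the left by a common element $g$. Austin proved that if $G$ is quasirandom and $k=2$, then for most $g$, a set of density $\delta$ contains a proportion at least $\delta^3-o(1)$ of the corners of side $g$, and he asked what happens in higher dimensions. We show that the answer depends on the representations of $G$ in positive characteristic. For $\SL_d(q)$ with $q\to\infty$, the bound $\delta^{k+1}-o(1)$ holds if and only if $k\le d$, and in that range we prove an asymptotic formula for any $k$ commuting actions. The same threshold, with $d$ the dimension of the minimal representation, holds for symplectic groups, split even spin groups, $E_6$, and $E_7$. The positive half is a mixing theorem for all Chevalley groups, valid as long as every nonzero Weyl orbit has at least $k$ elements. The negative half applies to every sequence of increasingly quasirandom groups with modular representations of dimension less than $k$. In particular, Austin's theorem fails in dimension three.
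\end{abstract}

\maketitle
\tableofcontents

\begin{note}
The results are Theorem~\ref{main}, Theorem~\ref{failure}, and their combination, Corollary~\ref{sharp}. They concern finite groups, and Section~\ref{sec:corners} has all that is needed to read them. Ultraproducts are used only in the proof of Theorem~\ref{main}.
\end{note}

\section{Overview of ultraproducts and box seminorms}

This section collects the tools from measure theory and ergodic theory that we use.

\subsection{Ultraproducts}

Fix a nonprincipal ultrafilter $\UC$ on $\N$. An ultraproduct $X=\prod_{\nu\to\UC}X_\nu$ of nonempty finite sets carries the complete Loeb probability measure \cite{Loeb} induced by the uniform measures. Uniformly bounded functions $f_\nu:X_\nu\to\mathbb C$ define a \emph{limit function} $f(x)=\lim_{\nu\to\UC}f_\nu(x_\nu)$, whose integral is the limit of the averages of the $f_\nu$. Every bounded measurable function agrees a.e.\ with a limit function with the same bound. We write $\int$ or $\E$ both for averages over finite sets and for Loeb integrals.

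Fubini's theorem holds for the Loeb measure on a product of finitely many such ultraproducts \cite{Keisler}. If $G$ is an ultraproduct of finite groups, then its Loeb measure is invariant under translations on both sides. By an action of $G$ on $X$ we always mean an ultraproduct of actions of the factors; such an action preserves the measure. See \cite{BT} and \cite[Section 2]{Ts} for this framework.

\subsection{Box seminorms}

Let a finitely generated abelian group $\Gamma$ act on a probability space by measure-preserving maps, and let $T^\gamma$ be the induced operators on functions. Put $\Delta_\gamma f=f\cdot\overline{T^\gamma f}$. For subgroups $H_1,\dots,H_\ell\le\Gamma$ and $f\in L^\infty$, let $\|f\|_{H_1}$ be the $L^2$-norm of the projection of $f$ onto the $H_1$-invariant functions, and define recursively
\[
\|f\|_{H_1,\dots,H_\ell}^{2^\ell}=\lim_{N\to\infty}\E_{\gamma\in\Omega_N}\|\Delta_\gamma f\|_{H_1,\dots,H_{\ell-1}}^{2^{\ell-1}},
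\]
where $(\Omega_N)$ is a F\o lner sequence in $H_\ell$. These are the seminorms of Host and Kra \cite{HK} and Host \cite{Host}; see \cite{TZ} for the present generality. They depend neither on the F\o lner sequences nor on the order of the subgroups.

\begin{defn}
Call $f\in L^\infty$ \emph{structured for} $(H_1,\dots,H_\ell)$ if it is orthogonal to every $h\in L^\infty$ with $\|h\|_{H_1,\dots,H_\ell}=0$.
\end{defn}

Equivalently, $f$ is measurable with respect to the characteristic factor of the seminorm \cite{Host,TZ}. This can be tested in any invariant sub-$\sigma$-algebra for which $f$ is measurable, so the usual separability assumption costs nothing on a Loeb space.

\begin{prop}\label{structured}
Fix $H_1,\dots,H_\ell\le\Gamma$.
\begin{enumerate}[\upshape(a)]
\item\label{algebra} The structured functions form an algebra. It is closed under complex conjugation and contains every bounded function in its $L^2$-closure.
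\item\label{shrink} A structured function stays structured when each $H_j$ is replaced by a subgroup.
\item\label{limits} Let $\sigma_j:\Z^r\to H_j$ be isomorphisms, let $h_j\in L^\infty$, and let $(\Omega_N)$ be a F\o lner sequence in $\Z^r$. If $\E_{s\in\Omega_N}\prod_{j=1}^\ell T^{\sigma_j(s)}h_j$ converges in $L^2$, then its limit is structured.
\end{enumerate}
\end{prop}

\begin{proof}
Part \ref{algebra} follows from the description by a factor. Shrinking $H_1$ can only increase the seminorm, and by symmetry the same goes for each $H_j$. This gives \ref{shrink}.

For \ref{limits}, we recall the estimate of \cite{Host}: if $|h_j|\le1$, then
\[
\limsup_N\Big|\E_{s\in\Omega_N}\int h\prod_{j=1}^\ell T^{\sigma_j(s)}h_j\Big|\le\|h\|_{H_1,\dots,H_\ell}.
\]
For $\ell=1$ this follows from the mean ergodic theorem. For $\ell>1$, the integral is $\int h_\ell v_s$, where $v_s=T^{-\sigma_\ell(s)}\big(h\prod_{j<\ell}T^{\sigma_j(s)}h_j\big)$, and
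\[
\gen{v_s,v_{s+e}}=\int\Delta_{-\sigma_\ell(e)}h\cdot\prod_{j<\ell}T^{\sigma_j(s)}\Delta_{\sigma_j(e)-\sigma_\ell(e)}h_j .
\]
By induction, the average of this over $s$ is asymptotically at most $\|\Delta_{-\sigma_\ell(e)}h\|_{H_1,\dots,H_{\ell-1}}$ in modulus. The inequalities of van der Corput and H\"older complete the step.
\end{proof}

\subsection{Concatenation}

We need the concatenation theorem for anti-box norms, in the following form.

\begin{theorem}[Tao--Ziegler \cite{TZ}]\label{concatenation}
If $f\in L^\infty$ is structured for each of two finite families $(H_i)_{i\in I}$ and $(K_j)_{j\in J}$ of subgroups of $\Gamma$, then it is structured for $(H_i+K_j)_{(i,j)\in I\times J}$.
\end{theorem}

\section{Naive corners and quasirandom groups}\label{sec:corners}

We now define the mixing property that we study and introduce the groups for which we decide it.

\subsection{Quasirandomness}

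For a nontrivial finite group $G$, let $D(G)$ be the least dimension of a nontrivial irreducible complex representation. Following Gowers \cite{Gowers}, one calls $G$ quasirandom when $D(G)$ is large. For $t\in G$, let $\vartheta(t)$ be the maximum of $|\chi(t)|/\chi(1)$ over the nontrivial irreducible characters $\chi$.

\begin{lemma}[Schur]\label{Schur}
Let $\pi$ be a finite-dimensional unitary representation of $G$, and let $v$ be orthogonal to the invariant vectors. Then, for every $t\in G$,
\[
\E_g|\gen{\pi(g)v,v}|^2\le D(G)^{-1}\|v\|^4
\qquad\text{and}\qquad
|\E_a\gen{\pi(ata^{-1})v,v}|\le\vartheta(t)\|v\|^2 .
\]
\end{lemma}

\begin{proof}
Split $v=\sum_j v_j$ along an orthogonal decomposition into irreducibles. By Schur orthogonality, $g\mapsto\gen{\pi(g)v_j,v_j}$ has $L^2$-norm at most $D(G)^{-1/2}\|v_j\|^2$. On a summand with character $\chi$, the operator $\E_a\pi(ata^{-1})$ is the scalar $\chi(t)/\chi(1)$. Both bounds follow by summing over $j$.
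\end{proof}

\subsection{Mixing of corners}

A \emph{$k$-system} for $G$ is a nonempty finite set $X$ with $k$ commuting left actions $\cdot_1,\dots,\cdot_k$ of $G$. We write
\[
T_i^gf(x)=f(g^{-1}\cdot_i x),\qquad P_if=\E_gT_i^gf .
\]

\begin{defn}
Let $\err_k(G)$ be the supremum of
\[
\E_g\Big|\int f_0\prod_{i=1}^kT_i^gf_i-\int f_0\prod_{i=1}^kP_if_i\Big|
\]
over all $k$-systems $X$ and all $f_0,\dots,f_k:X\to\mathbb C$ bounded by $1$. We say that \emph{$k$-corners mix} along a sequence of finite groups if $\err_k$ tends to $0$ along it.
\end{defn}

The basic system is $X=G^k$, where $g\cdot_ix$ multiplies $x_i$ by $g$ on the left and fixes the other coordinates. A \emph{naive corner of side $g$} is a tuple $(x,g\cdot_1x,\dots,g\cdot_kx)$. For $A\subseteq G^k$, let $\mu(A)$ be its density, and let $C_A(g)$ be the proportion of $x\in G^k$ for which this tuple lies in $A$.

\begin{obs}\label{Khintchine}
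For every $A\subseteq G^k$ and $\e>0$, the inequality $C_A(g)\ge\mu(A)^{k+1}-\e$ fails for a proportion at most $\err_k(G)/\e$ of the $g\in G$.
\end{obs}

\begin{proof}
Put $f=1_A$. Since $\int_A(P_if)^{-1}\le1$ for each $i$, H\"older's inequality gives Chu's bound \cite{Chu}, namely $\int f\prod_iP_if\ge\mu(A)^{k+1}$. Now use Markov's inequality.
\end{proof}

\begin{history}
Austin \cite{Austin} proved that for $k=2$, the bound $C_A(g)\ge\mu(A)^3-\e$ holds for most $g$ as soon as $D(G)$ is large, and asked for higher-dimensional versions. There is a second kind of corner, $(x,y),(gx,y),(gx,gy)$, which was studied over quasirandom groups in \cite{BRZ} and \cite{Austin}. For that kind, Zorin-Kranich \cite{ZK} showed in every dimension that quasirandomness makes almost every side occur in a dense set. One might therefore expect quasirandomness to govern naive corners in every dimension as well. Theorem~\ref{failure} shows that, for Austin's bound, it does not.
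\end{history}

\subsection{Chevalley groups}

Fix a reduced irreducible root system $\Phi$, with Weyl group $W$ and coroot lattice $\Lambda$. Let $G_\Phi(q)$ be the universal Chevalley group of type $\Phi$ over $\F_q$, and fix a generator $\zeta$ of $\F_q^\times$. Evaluating cocharacters at $\zeta$ gives a homomorphism $s\mapsto t_s$ from $\Lambda$ to $G_\Phi(q)$. There are lifts $\dot w$ of the elements $w\in W$, and embeddings $u_\beta:(\F_q,+)\to G_\Phi(q)$ for $\beta\in\Phi$, such that
\begin{equation}\label{eq:relations}
\dot w\,t_s\,\dot w^{-1}=t_{ws},\qquad t_s\,u_\beta(c)\,t_s^{-1}=u_\beta(\zeta^{\gen{\beta,s}}c);
\end{equation}
see \cite{Steinberg}. In particular, for fixed $s\ne0$ and large $q$, neither $t_s$ nor $u_\beta(1)$ is central.

\begin{theorem}[Gluck \cite{Gluck}]\label{Gluck}
There is a constant $C$, independent of $q$, such that $\vartheta(t)\le Cq^{-1/2}$ for every noncentral $t\in G_\Phi(q)$.
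\end{theorem}

The center of $G_\Phi(q)$ has bounded order and $\E_g|\chi(g)|^2=1$ for irreducible $\chi$, so this also gives $D(G_\Phi(q))\to\infty$ as $q\to\infty$.

\begin{defn}
Let $m(\Phi)$ be the least size of the $W$-orbit of a nonzero vector in $\Q\Phi$.
\end{defn}

\begin{examples}\label{examples}
The number $m(\Phi)$ is the least index of a proper parabolic subgroup of $W$, which gives the following values.
\begin{enumerate}[(a)]
\item\label{minuscule} For each of the groups
\begin{gather*}
\SL_d(q)\ \ (d\ge2),\qquad \mathrm{Sp}_d(q)\ \ (d\ge4\text{ even}),\qquad \mathrm{Spin}^+_d(q)\ \ (d\ge8\text{ even}),\\
E_6(q)\ \ (d=27),\qquad E_7(q)\ \ (d=56),
\end{gather*}
we have $m(\Phi)=d$. Each of them has an irreducible representation of dimension $d$ over $\F_q$, with a minuscule highest weight.
\item\label{others} For the types $B_n$, $G_2$, $F_4$, and $E_8$, the values of $m(\Phi)$ are $2n$, $6$, $24$, and $240$. These groups have nontrivial irreducible representations over $\F_q$ of dimension at most $2n+1$, $7$, $26$, and $248$, respectively.
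\end{enumerate}
\end{examples}

\section{Structure along conjugate tori}\label{sec:affine}

The goal of this section is a rigidity property of actions of the affine group of a field. A function that is structured along almost every conjugate of a dilation must be invariant under translations.

\begin{credits}
Tao \cite{Tao} treated four-term progressions in the Borel subgroup of $\SL_2$ by ruling out coincidences among frequencies with the multidimensional Szemer\'edi theorem. Lemma~\ref{frequencies} is a version of that idea.
\end{credits}

\subsection{Coincidences among frequencies}

Fix $\ell\ge1$. Below, $\omega$ ranges over $\{0,1\}^\ell$ and $|\omega|=\sum_i\omega_i$.

\begin{lemma}\label{frequencies}
For every $\eta>0$ there is $N=N(\ell,\eta)$ with the following property. Let $K$ be a field, let $\rho\in K^\times$ have order greater than $N$, and let $\xi_\omega:\Z\to K^\times$ be any maps. In any box in $\Z\times\Z^\ell$ whose sides are all at least $N$, a proportion at most $\eta$ of the points $(m,n)$ satisfy
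\begin{equation}\label{eq:coincidence}
\sum_\omega(-1)^{|\omega|}\xi_\omega(m+\omega\cdot n)=0=\sum_\omega(-1)^{|\omega|}\rho^{-m-\omega\cdot n}\xi_\omega(m+\omega\cdot n).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise the solutions have density at least $2^{-\ell-1}\eta$ in some cube of side $N$. For large $N$, the multidimensional Szemer\'edi theorem \cite{FK} then gives $(m,n)$ and $1\le r\le N$ such that all the points
\[
\big(m+(j+|\epsilon|)r,\ n-r\epsilon\big),\qquad 0\le j<\ell,\quad\epsilon\in\{0,1\}^\ell,
\]
are solutions. At such a point, the argument of $\xi_\omega$ is $m+jr+\omega\cdot n+r\sum_i(1-\omega_i)\epsilon_i$, which does not depend on $\epsilon_i$ when $\omega_i=1$. Summing \eqref{eq:coincidence} over $\epsilon$ with signs $(-1)^{|\epsilon|}$ therefore removes every term with $\omega\ne0$.

Define a linear functional $L$ on $K[z]$ by $L(z^j)=\xi_0(m+jr)$. The terms that remain say that
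\[
L\big(z^j(1-z)^\ell\big)=0=L\big(z^j(1-\rho^{-r}z)^\ell\big)\qquad(0\le j<\ell).
\]
Since $\rho^r\ne1$, the polynomials $(1-z)^\ell$ and $(1-\rho^{-r}z)^\ell$ are coprime. Hence $1$ is a combination of them with coefficients of degree less than $\ell$, and $\xi_0(m)=L(1)=0$. This is a contradiction.
\end{proof}

\subsection{Structure implies invariance}

Let $G$ be an ultraproduct of finite groups acting on $X$, with operators $T^gf(x)=f(g^{-1}x)$. Let $\F$ be an ultraproduct of finite fields, and let $u:(\F,+)\to G$ be an ultraproduct of homomorphisms. Suppose that $\tau\in G$ satisfies
\[
\tau u(c)\tau^{-1}=u(\rho c)\qquad(c\in\F),
\]
where $\rho\in\F^\times$ has infinite order. Write $\|\cdot\|_\tau$ for the box seminorm given by $\ell$ copies of $\gen\tau$, and call its structured functions \emph{$\tau$-structured}. Put $S^c=T^{u(c)}$ and $Qf=\E_cS^cf$.

\begin{prop}\label{affine}
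If $f\in L^\infty(X)$ and $S^cf$ is $\tau$-structured for a.e.\ $c\in\F$, then $f=Qf$.
\end{prop}

\begin{proof}
Let $\AC$ be the set of all functions satisfying the hypothesis. By Proposition~\ref{structured}\ref{algebra}, it is a conjugation-closed algebra containing the bounded functions in its $L^2$-closure. It is preserved by every $S^c$. Consequently, $\AC$ contains
\[
Qf\qquad\text{and}\qquad f^*=\E_{c,c'}\,S^cf\cdot S^{c'}f\cdot\overline{S^{c+c'}f}
\]
whenever it contains $f$. Indeed, replacing either average by an average over $R$ independent samples makes an expected squared $L^2$-error of $O(1/R)$. So it is enough to show that $f\in\AC$ and $Qf=0$ force $f=0$.

Let $\CC$ denote complex conjugation, and for $n\in\Z^\ell$ put
\[
J_n(f)=\E_c\int\prod_\omega\CC^{|\omega|}\,T^{\tau^{\omega\cdot n}}S^cf .
\]
By dominated convergence, $J(f)=\E_c\|S^cf\|_\tau^{2^\ell}$ is the iterated limit of the averages of $J_n(f)$ over the boxes $[N_1]\times\dots\times[N_\ell]$. A structured function of seminorm zero is orthogonal to itself, so
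\begin{equation}\label{eq:J}
f\in\AC\ \text{ and }\ J(f)=0\quad\Longrightarrow\quad f=0 .
\end{equation}
We also use the Gowers seminorms of the action $S$, given by $\|f\|_{U^1}=\|Qf\|_{L^2}$ and $\|f\|_{U^{j+1}}^{2^{j+1}}=\E_c\|f\cdot\overline{S^cf}\|_{U^j}^{2^j}$.

\smallskip\noindent
\textit{Step 1: If $f\in\AC$ and $Qf=0$, then $\|f\|_{U^2}=0$.}

Since $\gen{f^*,f}=\|f\|_{U^2}^4$, it suffices by \eqref{eq:J} to prove $J(f^*)=0$. After rescaling, $f$ is the limit of functions $f_\nu$ with $|f_\nu|\le1$ and $Qf_\nu=0$. We compute in the $\nu$th finite system and omit the index. With $\psi$ a nontrivial additive character of the finite field, expand
\[
S^cf(x)=\sum_\xi\hat f(x,\xi)\psi(\xi c),\qquad
S^cf^*(x)=\sum_\xi a(x,\xi)\psi(\xi c).
\]
Then $a=\hat f\,|\hat f|^2$, $\hat f(x,0)=0$, and $\sum_\xi|a(x,\xi)|\le\sum_\xi|\hat f(x,\xi)|^2\le1$. Fix $0<\theta<1$ and let $\Sigma(x)=\{\xi:|\hat f(x,\xi)|\ge\theta\}$. This set avoids $0$ and has at most $\theta^{-2}$ elements, and $\sum_{\xi\notin\Sigma(x)}|a(x,\xi)|\le\theta$.

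Applying $S^v$ to the integrand does not change $J_n(f^*)$. Averaging over $v$ gives
\[
J_n(f^*)=\E_{x,c,v}\prod_\omega\CC^{|\omega|}\sum_{\xi_\omega}a(\tau^{-\omega\cdot n}x,\xi_\omega)\,\psi\big(\xi_\omega c+\xi_\omega\rho^{-\omega\cdot n}v\big).
\]
Expand the product. The terms in which some $\xi_\omega$ lies outside $\Sigma(\tau^{-\omega\cdot n}x)$ contribute at most $2^\ell\theta$. For fixed $x$, the other terms contribute at most $1$ in total, and each vanishes on averaging over $c$ and $v$ unless
\[
\sum_\omega(-1)^{|\omega|}\xi_\omega=0=\sum_\omega(-1)^{|\omega|}\rho^{-\omega\cdot n}\xi_\omega .
\]

Let $\eta>0$ and take $N$ from Lemma~\ref{frequencies}. For $\UC$-a.e.\ $\nu$, the order of $\rho$ in the finite field exceeds $N$. Substitute $\tau^{-m}x$ for $x$ and average over $m\in[N]$. For fixed $x$, the sets $\Sigma(\tau^{-j}x)$, $j\in\Z$, are covered by the graphs of at most $\theta^{-2}$ maps from $\Z$ to the nonzero elements of the field. Applying the lemma to each $2^\ell$-tuple of these maps, we get
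\[
\E_{n\in B}|J_n(f^*)|\le2^\ell\theta+\theta^{-2^{\ell+1}}\eta
\]
for every box $B$ with all sides at least $N$. This inequality passes to the ultraproduct. Letting $B$ grow, then $\eta\to0$, and then $\theta\to0$ gives $J(f^*)=0$.

\smallskip\noindent
\textit{Step 2: If $f\in\AC$ and $Qf=0$, then $\|f\|_{U^j}=0$ for all $j$.}

We induct on $j$, for all such $f$ at once; the case $j=1$ is the hypothesis. By Step 1, $Q(f\cdot\overline{S^cf})=0$ for a.e.\ $c$. Each $f\cdot\overline{S^cf}$ lies in $\AC$, so its $U^j$-seminorm vanishes for a.e.\ $c$. Hence $\|f\|_{U^{j+1}}=0$.

\smallskip\noindent
\textit{Step 3: If $f\in\AC$ and $Qf=0$, then $f=0$.}

Assume $|f|\le1$. The commutation relation gives
\[
J_n(f)=\E_c\int\prod_\omega S^{\rho^{\omega\cdot n}c}\big(\CC^{|\omega|}T^{\tau^{\omega\cdot n}}f\big).
\]
For $n$ outside finitely many hyperplanes, the $2^\ell$ coefficients $\rho^{\omega\cdot n}$ are distinct. The generalized von Neumann inequality \cite[Lemma 11.4]{TV}, applied on the $S$-orbits in the finite systems, then gives $|J_n(f)|\le\|f\|_{U^{2^\ell-1}}$. This is $0$ by Step 2. Thus $J(f)=0$, and \eqref{eq:J} applies.
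\end{proof}

\section{Mixing up to the threshold}

\subsection{Large Weyl orbits imply mixing}

Here is our main result.

\begin{theorem}\label{main}
Let $\Phi$ be a reduced irreducible root system and let $1\le k\le m(\Phi)$. Then $\err_k(G_\Phi(q))\to0$ as $q\to\infty$ through the prime powers.
\end{theorem}

Together with Observation~\ref{Khintchine} and Theorem~\ref{failure} below, it determines the dimensions in which Austin's theorem holds for the groups of Examples~\ref{examples}\ref{minuscule}.

\begin{cor}\label{sharp}
Let $G(q)$ be one of the families $\SL_d(q)$, $\mathrm{Sp}_d(q)$, $\mathrm{Spin}_d^+(q)$, $E_6(q)$, $E_7(q)$, with $d$ as in Examples~\ref{examples}\ref{minuscule}. For $k\ge1$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $k\le d$.
\item $k$-corners mix in $G(q)$ as $q\to\infty$.
\item For every $\e>0$, all large $q$, and all $A\subseteq G(q)^k$, we have $C_A(g)\ge\mu(A)^{k+1}-\e$ for all but a proportion $\e$ of the $g\in G(q)$.
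\end{enumerate}
\end{cor}

\begin{idea}
Suppose that $\int f_0\prod_iT_i^gf_i$ has a large average. Solving for $f_1$ produces a dual function $F$, and we must show that $F$ is $T_1$-invariant. By quasirandomness, the average over $G$ that defines $F$ can be computed on almost any two-sided translate of the split torus. The torus is abelian, so each translate makes $F$ structured for a box seminorm.

The Weyl group turns one translate into $|W|$ of them, and all the resulting seminorms belong to the same abelian action. In each, $T_1$ is paired either with one of the $k-1$ other actions or with nothing. If Weyl orbits have more than $k-1$ elements, there are not enough partners, and concatenation eliminates $T_2,\dots,T_k$. So $F$ is structured for $T_1$ alone along almost every conjugate of the torus, and Section~\ref{sec:affine} turns this into invariance.
\end{idea}

\begin{remark}
Passing to a dual function is a familiar device; see, for example, Peluse and Prendiville \cite{PP}. It matters here because $F$ is structured for each seminorm. Had we only known that $f_1$ correlates with a structured function for each seminorm, Theorem~\ref{concatenation} would not apply.
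\end{remark}

\subsection{Proof of Theorem~\ref{main}}

We begin with the only place where the bound on $k$ is used. For $w\in W$, define subgroups of $\Lambda^k$ by
\[
H_{w,1}=\{(-ws,0,\dots,0):s\in\Lambda\},\qquad
H_{w,j}=\{(-ws,0,\dots,0,s,0,\dots,0):s\in\Lambda\},
\]
where $2\le j\le k$ and the entry $s$ is in position $j$. For a map $\kappa:W\to\{1,\dots,k\}$, put $H_\kappa=\sum_{w\in W}H_{w,\kappa(w)}$.

\begin{lemma}[Pigeonhole for the Weyl group]\label{Weyl}
If $k\le m(\Phi)$, there is $M\ge1$ such that every $H_\kappa$ contains $M\Lambda\times\{0\}^{k-1}$.
\end{lemma}

\begin{proof}
There are finitely many $\kappa$, so it suffices to show that $\Lambda_\kappa=\{s:(s,0,\dots,0)\in H_\kappa\}$ has finite index in $\Lambda$. This is clear if $\kappa$ takes the value $1$. Otherwise $\kappa$ takes at most $k-1$ values, and $\Lambda_\kappa$ contains $ws-w's$ for all $s\in\Lambda$ whenever $\kappa(w)=\kappa(w')$.

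Let $\lambda\in\Q\Phi$ vanish on $\Lambda_\kappa$. Then $w^{-1}\lambda$ depends only on $\kappa(w)$, so the orbit of $\lambda$ has at most $k-1<m(\Phi)$ elements. Hence $\lambda=0$, and $\Lambda_\kappa$ has full rank.
\end{proof}

From now on, let $k\le m(\Phi)$ and $q_\nu\to\infty$. Let $G$ and $\F$ be the ultraproducts of the $G_\Phi(q_\nu)$ and the $\F_{q_\nu}$, and let $X$ be an ultraproduct of $k$-systems. We keep the notation $t_s$, $\dot w$, $u_\beta$, $\zeta$ for the limit objects. Then \eqref{eq:relations} holds, and $\zeta$ has infinite order. The group $\Lambda^k$ acts on $X$, with $(s_1,\dots,s_k)$ inducing the operator $\prod_iT_i^{t_{s_i}}$.

Given limit functions $f_0,f_2,\dots,f_k$ bounded by $1$, define
\begin{equation}\label{eq:dual}
\Psi(g)=T_1^{g^{-1}}\Big(f_0\prod_{j=2}^kT_j^gf_j\Big),\qquad F=\E_g\Psi(g).
\end{equation}
For $a,b\in G$, put $R_{a,b}=T_1^{b^{-1}}T_2^{a^{-1}}\cdots T_k^{a^{-1}}$ and $F_{a,b}=R_{a,b}F$. Note that
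\begin{equation}\label{eq:shift}
F_{a,bh}=T_1^{h^{-1}}F_{a,b}\qquad(h\in G).
\end{equation}

\begin{lemma}[Averaging over a torus]\label{torus}
For a.e.\ $(a,b)\in G^2$ and every $w\in W$, the function $F_{a,b}$ is structured for $(H_{w,1},\dots,H_{w,k})$.
\end{lemma}

\begin{proof}
For $x\in X$, the function $\varphi_x(g)=\Psi(g)(x)-F(x)$ has mean zero and $L^2(G)$-norm at most $1$. Let $s\ne s'$ be in $\Lambda$. Substituting $g=at_sb^{-1}$ for $b$, we find
\[
\E_{a,b}\,\varphi_x(at_{s'}b^{-1})\overline{\varphi_x(at_sb^{-1})}
=\E_a\E_g\,\varphi_x(at_{s'-s}a^{-1}g)\overline{\varphi_x(g)}=0,
\]
by Lemma~\ref{Schur} and Theorem~\ref{Gluck} in the finite groups. Let $\Omega_N\subseteq\Lambda$ be a cube of side $N^2$ with respect to a fixed basis. Expanding the square and integrating over $x$ gives
\[
\E_{a,b}\big\|\E_{s\in\Omega_N}\Psi(at_sb^{-1})-F\big\|_{L^2}^2\le|\Omega_N|^{-1}.
\]
The right side is summable in $N$. So for a.e.\ $(a,b)$, the averages $\E_{s\in\Omega_N}R_{a,b}\Psi(at_sb^{-1})$ converge to $F_{a,b}$ in $L^2$. As the actions commute,
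\[
R_{a,b}\Psi(at_sb^{-1})=T_1^{t_{-s}}h_1\cdot\prod_{j=2}^kT_1^{t_{-s}}T_j^{t_s}h_j,
\]
where $h_1=\big(\prod_{i}T_i^{a^{-1}}\big)f_0$ and $h_j=T_j^{b^{-1}}\big(\prod_{i\ne j}T_i^{a^{-1}}\big)f_j$ do not depend on $s$.

By invariance of the measure, for a.e.\ $(a,b)$ this convergence holds at all the pairs $(a,b\dot w)$. Let the $h_j$ be the functions belonging to $(a,b\dot w)$. Then \eqref{eq:shift} and \eqref{eq:relations} give
\[
F_{a,b}=T_1^{\dot w}F_{a,b\dot w}
=\lim_N\E_{s\in\Omega_N}\,T_1^{t_{-ws}}(T_1^{\dot w}h_1)\cdot\prod_{j=2}^kT_1^{t_{-ws}}T_j^{t_s}(T_1^{\dot w}h_j),
\]
and Proposition~\ref{structured}\ref{limits} applies.
\end{proof}

\begin{lemma}[The dual function is invariant]\label{invariant}
We have $F=P_1F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{torus} and repeated use of Theorem~\ref{concatenation}, for a.e.\ $(a,b)$ the function $F_{a,b}$ is structured for the family $(H_\kappa)_\kappa$, which has $\ell=k^{|W|}$ members. Fix a root $\beta$, take $M$ from Lemma~\ref{Weyl}, and put
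\[
\tau=t_{M\beta^\vee},\qquad u=u_\beta,\qquad\rho=\zeta^{2M}.
\]
With the action $T_1$, these data fit the setting of Proposition~\ref{affine}. By Lemma~\ref{Weyl} and Proposition~\ref{structured}\ref{shrink}, $F_{a,b}$ is $\tau$-structured for a.e.\ $(a,b)$.

The map $(a,b,c)\mapsto(a,bu(-c))$ from $G^2\times\F$ to $G^2$ preserves the measure. By Fubini and \eqref{eq:shift}, for a.e.\ $(a,b)$, the function $T_1^{u(c)}F_{a,b}=F_{a,bu(-c)}$ is therefore $\tau$-structured for a.e.\ $c$. Proposition~\ref{affine} shows that $F_{a,b}$ is fixed by $T_1^{u(1)}$.

Undoing $R_{a,b}$, we see that $T_1^{bu(1)b^{-1}}$ fixes $F$ for a.e.\ $b$. It then also fixes $F^\circ=F-P_1F$. Since $u(1)$ is not central, Lemma~\ref{Schur} and Theorem~\ref{Gluck} give
\[
\|F^\circ\|_{L^2}^2=\E_b\gen{T_1^{bu(1)b^{-1}}F^\circ,F^\circ}=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If the theorem fails, an ultraproduct of counterexamples gives $G$, $X$, and limit functions $f_0,\dots,f_k$ with
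\[
\E_g\Big|\int f_0\prod_{i=1}^kT_i^gf_i-\int f_0\prod_{i=1}^kP_if_i\Big|>0 .
\]
Replace the $f_i$ by $P_if_i=T_i^gP_if_i$ one at a time. After relabeling and rescaling, we reach a contradiction once we show that $\int f_0\prod_iT_i^gf_i=0$ for a.e.\ $g$ whenever all $|f_i|\le1$ and $P_1f_1=0$.

Give $X\times X$ the $k$ diagonal actions, and put $\tilde f_i=f_i\otimes\overline{f_i}$. By Lemma~\ref{Schur} and $D(G_\Phi(q_\nu))\to\infty$,
\[
\|P_1\tilde f_1\|_{L^2}^2=\E_g|\gen{T_1^gf_1,f_1}|^2=0 .
\]
Let $\tilde F$ be the dual function \eqref{eq:dual} of $\tilde f_0,\tilde f_2,\dots,\tilde f_k$. Then
\begin{align*}
\E_g\Big|\int f_0\prod_{i=1}^kT_i^gf_i\Big|^2
&=\E_g\int\tilde f_0\prod_{i=1}^kT_i^g\tilde f_i\\
\why{invariance and Fubini}&=\int\tilde f_1\,\tilde F\\
\why{Lemma~\ref{invariant}}&=\int(P_1\tilde f_1)\,\tilde F=0 .\qedhere
\end{align*}
\end{proof}

\section{Failure beyond the threshold}

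We now show that one small representation in positive characteristic destroys both mixing and Austin's lower bound. All groups in this section are finite, and $o(1)$ refers to $\nu\to\infty$ with $d$ and $k$ fixed.

\begin{theorem}\label{failure}
Let $k>d\ge2$. Let $G_\nu$ be finite groups with $D(G_\nu)\to\infty$, each having an irreducible representation of dimension $d$ over some finite field. Then there are sets $A_\nu\subseteq G_\nu^k$ of density $\frac12+o(1)$ such that
\[
C_{A_\nu}(g)=2^{-k-1}-2(4k+4)^{-k-1}+o(1)
\]
for all but a proportion $o(1)$ of the $g\in G_\nu$.
\end{theorem}

For instance, this applies to $\SL_2(q)$ with $k=3$.

\begin{credits}
The obstruction is Cramer's rule. Determinantal relations of this kind are well known in the theory of functional identities on matrix algebras \cite{BCM}. Random phases were used by Fox, Pham, and Zhao \cite{FPZ} to build sets with fewer solutions to a linear equation than a random set, and our passage from a correlation to a set is in that spirit.
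\end{credits}

\subsection{Correlations from Cramer's rule}

We drop the index $\nu$. Let $V$ be the representation, and fix a basis of $V$ and a vector $v\ne0$.

\begin{lemma}\label{escape}
The probability that $gv\in Y$, for uniformly random $g\in G$, is $o(1)$ uniformly over the proper affine subspaces $Y$ of $V$.
\end{lemma}

\begin{proof}
For $0\le j<d$, let $p_j$ be the largest such probability with $\dim Y=j$, attained at $Y$, and put $p_{-1}=0$. By irreducibility, the only proper invariant affine subspace is $\{0\}$, which misses the orbit of $v$. So $Y$ is not invariant. The permutation representation on its translates then has a nontrivial constituent, so there are at least $D(G)$ translates. Any two meet in dimension less than $j$, and inclusion--exclusion gives $Rp_j-R^2p_{j-1}\le1$ for all integers $1\le R\le D(G)$. By induction, $p_j=o(1)$.
\end{proof}

\begin{lemma}\label{Cramer}
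There are functions $\phi_1,\dots,\phi_k$ on $G^k$, of modulus $1$, such that $\|P_i\phi_i\|_{L^2}=o(1)$ for each $i$ and
\[
\prod_{i=1}^k\phi_i(g\cdot_ix)=1\qquad(g\in G,\ x\in G^k).
\]
\end{lemma}

\begin{proof}
For $y_1,\dots,y_k\in V$ and indices $i_0<\dots<i_d$, Cramer's rule says
\[
\sum_{j=0}^d(-1)^j\det(y_{i_0},\dots,\widehat{y_{i_j}},\dots,y_{i_d})\,y_{i_j}=0 .
\]
Adding these over all choices of indices gives an identity $\sum_ic_i(y)y_i=0$. Here $c_i$ does not depend on $y_i$ and is affine in each other variable. It is not identically zero, as one sees by letting $d$ of the other variables be a basis and setting the rest to $0$.

Substitute $y_j=x_jv$, and regard $c_i$ as a function of $x\in G^k$. Revealing the $x_j$ one at a time and using Lemma~\ref{escape} at each step, we see that $c_i(x)=0$ with probability $o(1)$. For a character $\psi$ of $(V,+)$, put $\phi_i(x)=\psi(c_i(x)\,x_iv)$. As $c_i$ does not depend on $x_i$,
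\[
\prod_i\phi_i(g\cdot_ix)=\psi\Big(g\sum_ic_i(x)\,x_iv\Big)=1 .
\]
If $\psi$ is uniformly random, the expectation of $\|P_i\phi_i\|_{L^2}^2$ is the probability that $c_i(x)(x_iv-gv)=0$ for independent uniform $x$ and $g$. This is $o(1)$ by Lemma~\ref{escape}, so some $\psi$ works for all $i$.
\end{proof}

\subsection{Sets with few corners}

\begin{proof}[Proof of Theorem~\ref{failure}]
Write $x_{-i}$ for $x$ with the $i$th coordinate deleted. Let $r_i(z)$, for $1\le i\le k$ and $z\in G^{k-1}$, be independent and uniform on the unit circle. With $\gamma=1/(4k+4)$, put
\[
f(x)=\frac12+2\gamma\operatorname{Re}\Big(\sum_{i=1}^kr_i(x_{-i})\phi_i(x)-\prod_{i=1}^kr_i(x_{-i})\Big).
\]
Then $0\le f\le1$. Given the $r_i$, form $A$ by including each $x$ independently with probability $f(x)$.

Fix $g\ne1$ and $x$, and write $x^j=g\cdot_jx$ and $r_i=r_i(x_{-i})$. The points $x,x^1,\dots,x^k$ are distinct, so they all lie in $A$ with probability equal to the expectation of $f(x)\prod_jf(x^j)$. For $i\ne j$, the variable $r_i(x^j_{-i})$ occurs in the factor $f(x^j)$ and in no other. Since $k\ge2$, integrating these variables out replaces $f(x^j)$ by
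\[
\tfrac12+2\gamma\operatorname{Re}\big(r_j\phi_j(x^j)\big).
\]
Multiplying by $f(x)$ and integrating over $r_1,\dots,r_k$, we find that the probability is
\[
2^{-k-1}+2^{2-k}\gamma^2\sum_{i=1}^k\operatorname{Re}\big(\phi_i(x^i)\overline{\phi_i(x)}\big)-2\gamma^{k+1}\operatorname{Re}\prod_{i=1}^k\phi_i(x^i).
\]
The last product is $1$ by Lemma~\ref{Cramer}. The average over $x$ of the $i$th term of the sum is $\operatorname{Re}\gen{T_i^{g^{-1}}\phi_i,\phi_i}$, and Lemma~\ref{Schur} gives
\[
\E_g\big|\gen{T_i^{g^{-1}}\phi_i,\phi_i}\big|\le\|P_i\phi_i\|_{L^2}^2+D(G)^{-1/2}=o(1).
\]

It remains to show concentration. The corners of side $g$ at $x$ and at $x'$ involve disjoint sets of random variables unless $x_j'\in\{x_j,gx_j,g^{-1}x_j\}$ for some $j$. So $C_A(g)$ has variance at most $3k/|G|$. The same bound holds for $\mu(A)$, whose expectation is $\frac12$. Therefore
\[
\big|\mu(A)-\tfrac12\big|+\E_g\big|C_A(g)-2^{-k-1}+2\gamma^{k+1}\big|
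\]
has expectation $o(1)$. Choose $A$ for which it is $o(1)$ and apply Markov's inequality.
\end{proof}

\begin{remark}
For the types in Examples~\ref{examples}\ref{others}, Theorems~\ref{main} and~\ref{failure} decide every $k$ except possibly $k=2n+1$ for $B_n$, $k=7$ for $G_2$, $k\in\{25,26\}$ for $F_4$, and $241\le k\le248$ for $E_8$. We do not settle these cases. Also, the proof of Theorem~\ref{main} gives no rate of convergence.
\end{remark}

\begin{thebibliography}{BCM07}

\bibitem[Aus16]{Austin} T. Austin, \emph{Ajtai--Szemer\'edi theorems over quasirandom groups}, Recent Trends in Combinatorics, IMA Vol. Math. Appl. 159, Springer, 2016; arXiv:1503.08746.

\bibitem[BRZ17]{BRZ} V. Bergelson, D. Robertson, and P. Zorin-Kranich, \emph{Triangles in Cartesian squares of quasirandom groups}, Combin. Probab. Comput. 26 (2017).

\bibitem[BT14]{BT} V. Bergelson and T. Tao, \emph{Multiple recurrence in quasirandom groups}, Geom. Funct. Anal. 24 (2014).

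\bibitem[BCM07]{BCM} M. Bre\v sar, M. A. Chebotar, and W. S. Martindale III, \emph{Functional Identities}, Birkh\"auser, 2007.

\bibitem[Chu11]{Chu} Q. Chu, \emph{Multiple recurrence for two commuting transformations}, Ergodic Theory Dynam. Systems 31 (2011).

\bibitem[FPZ21]{FPZ} J. Fox, H. T. Pham, and Y. Zhao, \emph{Common and Sidorenko linear equations}, Q. J. Math. 72 (2021).

\bibitem[FK78]{FK} H. Furstenberg and Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for commuting transformations}, J. Analyse Math. 34 (1978).

\bibitem[Glu95]{Gluck} D. Gluck, \emph{Sharper character value estimates for groups of Lie type}, J. Algebra 174 (1995).

\bibitem[Gow08]{Gowers} W. T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. 17 (2008).

\bibitem[Hos09]{Host} B. Host, \emph{Ergodic seminorms for commuting transformations and applications}, Studia Math. 195 (2009).

\bibitem[HK05]{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005).

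\bibitem[Kei84]{Keisler} H. J. Keisler, \emph{An infinitesimal approach to stochastic analysis}, Mem. Amer. Math. Soc. 48 (1984).

\bibitem[Loe75]{Loeb} P. A. Loeb, \emph{Conversion from nonstandard to standard measure spaces and applications in probability theory}, Trans. Amer. Math. Soc. 211 (1975).

\bibitem[PP19]{PP} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, arXiv:1903.02592.

\bibitem[Ste68]{Steinberg} R. Steinberg, \emph{Lectures on Chevalley Groups}, Yale University, 1968.

\bibitem[Tao13]{Tao} T. Tao, \emph{Mixing for progressions in nonabelian groups}, Forum Math. Sigma 1 (2013).

\bibitem[TV06]{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem[TZ16]{TZ} T. Tao and T. Ziegler, \emph{Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors}, Discrete Anal. (2016), Paper 13.

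\bibitem[Tse14]{Ts} A. Tserunyan, \emph{Mixing and double recurrence in probability groups}, arXiv preprint, 2014.

\bibitem[ZK15]{ZK} P. Zorin-Kranich, \emph{Corners over quasirandom groups}, arXiv:1507.00844.

\end{thebibliography}

\end{document}
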